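# Integrable and non-integrable ultradiscrete matrix versions of the fourth Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the ultradiscretizable matrix versions of $q$-$\mathrm{P_{IV}}$ introduced by Field and Ormerod are integrable. For every matrix size and every ordering of the factors, such a system either splits into scalar equations or, for generic parameters, has algebraic entropy at least $\frac1{10}\log 3$. We then give a matrix version that is both coupled and integrable. It has an irreducible ultradiscrete limit in every rank, whereas the earlier ranks had to divide 108. It also has a Lax pair that determines it, affine Weyl group symmetry and at most quadratic degree growth. We identify it within the Kajiwara–Noumi–Yamada system of type $(2n,3)$, which answers a question of Field and Ormerod.

## 1. Introduction

Ultradiscrete Painlevé equations arise as piecewise linear limits of $q$-difference Painlevé equations. A standard starting point is the symmetric form of $q$-$\mathrm{P_{IV}}$ [10], which we write as

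$$\bar u_i=\alpha_i\,u_{i+1}\frac{\Gamma_{i-1}}{\Gamma_i},\qquad \Gamma_i=1+u_i+u_iu_{i+1},\qquad \alpha_0\alpha_1\alpha_2=q^2. \tag{1.1}$$

The index $i$ is taken modulo 3, and a bar denotes one time step.

Field and Ormerod [6] constructed matrix versions of (1.1) that admit such a limit. Their systems are indexed by the permutation representations of a group $G$ of order 108. A linear problem and numerically observed special solutions suggested that the systems are integrable. Noncommutative $q$-Painlevé equations have since been studied by Doliwa [5], Kawakami [13] and Bobrova [2], but those papers do not treat ultradiscrete limits. To our knowledge, the integrability of the systems of [6] has remained undecided.

Our main result, Theorem 1, decides it: none of the coupled systems of [6] is integrable for generic parameters. This includes the examples of ranks 2 and 3 displayed there. The proof bounds degrees from below by the linear part of the ultradiscrete map along a periodic orbit. Related arguments are known for monomial maps [8] and cluster maps [7, 9]. Here the structure of $G$ reduces all sizes and orderings to three explicit orbits.

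Theorem 2 supplies a replacement that is integrable, and irreducible in every rank. It uses Doliwa's noncommutative refactorization [4], twisted by a noncentral parameter. Its ultradiscretizable form is an element of the Weyl group action of Kajiwara, Noumi and Yamada [11, 12]. The refactorization and the Weyl group action are due to those authors. What we add is their assembly into a matrix $q$-$\mathrm{P_{IV}}$, a combination asked for at the end of [6].

We recall the two notions needed. To *ultradiscretize* a subtraction-free rational function, one substitutes $u=e^{U/\varepsilon}$ for each variable and parameter, applies $\varepsilon\log$, and lets $\varepsilon\to0^+$ [15]. Sums become maxima, products become sums, and quotients become differences. Capital letters denote ultradiscrete variables, and $\Lambda_i$ denotes the limit of $\Gamma_i$.

Now write the components of the $k$th iterate of a rational system in lowest terms, as functions of the initial values. Let $d_k$ be the largest degree of a numerator or denominator. The *algebraic entropy* is

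$$\mathcal E=\limsup_{k\to\infty}k^{-1}\log d_k .$$

Our criterion of integrability is the usual one, $\mathcal E=0$ [1].

Section 2 presents the two noncommutative systems, section 3 their ultradiscretizable matrix forms, and section 4 their limits. The theorems are proved in section 5, and section 6 gives an exact unstable solution. The facts needed about $G$ are proved in the appendix.

## 2. Two versions of $q$-$\mathrm{P_{IV}}$ on an associative algebra

Let $\mathcal A$ be an associative algebra with unit $I$, and put $\kappa=q^{2/3}$. The system of [6] has variables $f_i$, constants $b_i$ and $a_i=b_i^3$, and reads

$$b_i\bar f_i=\kappa\, b_{i-1}^{-2}\,\Gamma_{i-1}\,b_{i+1}f_{i+1}\,\Gamma_i^{-1}\,b_i^{2}, \tag{2.1}$$

$$\Gamma_i=I+a_if_i+a_ia_{i+1}f_if_{i+1}, \tag{2.2}$$

$$b_0f_0b_1f_1b_2f_2=qt^2I,\qquad a_0a_1a_2=qI. \tag{2.3}$$

The factors in each term of (2.2) may be permuted, by the same rule for the three values of $i$. This gives $2\times24$ *orderings*. We call an ordering *paired* if its second term is $a_if_i$ and its third is $a_if_i\,a_{i+1}f_{i+1}$ or $a_{i+1}f_{i+1}\,a_if_i$.

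With $h_i=b_if_i$ and $N_i=b_i^{-2}\Gamma_i$, equation (2.1) becomes
$$\bar h_i=\kappa N_{i-1}h_{i+1}N_i^{-1}.$$
This is the entire compatibility condition of the linear problem in [6], and it imposes nothing on the $N_i$. That linear problem would therefore serve for any choice of $\Gamma_i$, so it is fake in the sense of [3]. We shall use one consequence of the equation. The product $C=h_0h_1h_2$ satisfies

$$\bar C=q^2\,(N_2h_0^{-1})\,C\,(N_2h_0^{-1})^{-1}, \tag{2.4}$$

whether or not (2.3) is imposed.

For the second system, take invertible $x_i,y_i\in\mathcal A$ such that $\xi=x_0x_1x_2$ and $\eta=y_0y_1y_2$ are central in $\mathcal A$. Set

$$P_i=x_{i+1}x_{i+2}+y_ix_{i+2}+y_iy_{i+1},\qquad
A(x;z)=\begin{pmatrix}x_0&0&zI\\ I&x_1&0\\0&I&x_2\end{pmatrix},$$

and assume that the $P_i$ are invertible. Doliwa [4, section 2.2] proved that the equations

$$A(x';z)A(y';z)=A(x;z)A(y;z),\qquad x_0'x_1'x_2'=\eta,\qquad y_0'y_1'y_2'=\xi \tag{2.5}$$

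have the unique solution

$$x_i'=P_i^{-1}y_iP_{i+1},\qquad y_i'=P_ix_iP_{i+1}^{-1}. \tag{2.6}$$

He also proved that $R:(x,y)\mapsto(x',y')$ is an involution.

Let $b$ be an invertible constant, in $\mathcal A$ or in a larger algebra, with $b\mathcal Ab^{-1}=\mathcal A$. Our system is

$$\bar x_i=P_i\,x_i\,P_{i+1}^{-1},\qquad \bar y_i=\kappa\, b\,P_i^{-1}y_iP_{i+1}\,b^{-1}. \tag{2.7}$$

It gives

$$\bar\xi=\xi,\qquad \bar\eta=q^2\,b\eta b^{-1}, \tag{2.8}$$

so centrality is preserved.

To obtain a Lax pair, put
$$L(z)=A(x;z)A(y;z),\qquad M(z)=A(m;z),\qquad D=\mathrm{diag}(b,\kappa^{-1}b,\kappa^{-2}b),$$
where $m_i=\kappa^{-1}b^{-1}\bar y_ib$. For a scalar $\lambda$ with $\bar\lambda=\kappa\lambda$, consider

$$\lambda\,\phi(z)=L(z)\,D\,\phi(q^{-2}z),\qquad \phi(z)=M(z)\,\bar\phi(z). \tag{2.9}$$

**Proposition 1.** *Given (2.8), the compatibility condition of (2.9) is equivalent to (2.7).*

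**Proof.** The condition is

$$M(z)\bar L(z)D=\kappa\,L(z)\,D\,M(q^{-2}z). \tag{2.10}$$

Since $\kappa^3=q^2$, comparison of entries gives $\kappa DM(q^{-2}z)=A(\bar y;z)D$. This matrix is invertible as a power series in $z$. Cancelling it reduces (2.10) to
$$A(m;z)A(\bar x;z)=A(x;z)A(y;z).$$
Together with (2.8), this is (2.5) for the pair $(m,\bar x)$. Its unique solution (2.6) is (2.7). $\square$

## 3. Ultradiscretizable matrix structures

By a *monomial* matrix we mean a positive diagonal matrix times a permutation matrix. The permutation factor of $m$ is denoted $\pi(m)$. For diagonal $d$ we write $m\cdot d=mdm^{-1}$, which depends only on $\pi(m)$.

In the ultradiscretizable forms of (2.1) found in [6], the $b_i$ and $f_i$ are monomial $n\times n$ matrices. The permutations $s_i=\pi(b_i)$ satisfy the relations of

$$G=\langle g_0,g_1,g_2\mid g_i^4=g_{i+1}^2g_{i-1}^2,\ \ g_2^2g_1^2g_0^2=1,\ \ g_0^3g_1^3g_2^3=1\rangle, \tag{3.1}$$

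and $\pi(f_i)=s_i^{-3}$. We call these the *Field–Ormerod systems*.

The initial values are the entries of $f_0$ and $f_1$, with $f_2$ given by (2.3). The condition $a_0a_1a_2=qI$ is linear in the logarithms, with integer coefficients. Its positive solutions therefore express $q^{1/3}$ and the entries of the $b_i$ as Laurent monomials in independent parameters. *Generic* means that these parameters and $t$ are treated as indeterminates. The resulting degrees $d_k$ are also those of almost every positive numerical choice.

Put $u_i=a_if_i$, which is diagonal, and $p_i=s_i^2$. The relation $p_{i+1}p_{i-1}=p_i^2$ turns (2.1) into

$$\bar u_i=\alpha_i\,\big(p_ip_{i-1}^{-1}\cdot\Gamma_{i-1}\big)\,\big(p_i^{-1}\cdot(u_{i+1}\Gamma_i^{-1})\big),\qquad \alpha_i=\kappa\, b_i^2b_{i-1}^{-2}b_{i+1}^{-2}b_i^2, \tag{3.2}$$

where $\alpha_i$ is diagonal. Substituting $f_j=a_j^{-1}u_j$ in $\Gamma_i$ and moving the $u_j$ to the left gives

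$$\Gamma_i=I+\theta_i\cdot u_i+K_i\,(\delta_i\cdot u_i)(\gamma_i\cdot u_{i+1}). \tag{3.3}$$

The permutations $\theta_i,\delta_i,\gamma_i$ are read off from the ordering. If $w$ is the product of the letters preceding $f_j$ in a term, then

$$\text{the permutation acting on } u_j \text{ in that term is }\ \pi(w)\,s_j^{-3}. \tag{3.4}$$

The $s_i^3$ commute (see the appendix). Hence $K_i$ is a constant diagonal matrix, and $K_i=I$ whenever each $b_j$ is a scalar multiple of $s_j$.

The next fact, proved in the appendix, lets us treat all sizes at once.

**Proposition 2.** *Let $G$ act on $\mathbb C^n$ by $g_i\mapsto s_i$.*

*(a) If some $s_i^2\ne1$, then $\mathbb C^n$ contains a one-dimensional representation $\chi$ of order 3.*

*(b) If all $s_i^2=1$ and some $s_i\neq1$, then it contains one of order 2.*

For the system (2.7), take $\mathcal A$ to be the diagonal matrices and $b$ to be monomial. No further constraint is needed. The system decomposes according to the cycles of $\pi(b)$. Up to relabelling, there is thus exactly one irreducible system of each rank $n$, where irreducible means, as in [6], that the permutations act transitively.

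Label the diagonal entries by $l\in\mathbb Z/n$, so that $(b\cdot d)(l)=d(l+1)$. Put $u_i=y_i/x_{i+1}$ and $\Gamma_i=1+u_i+u_iu_{i+1}$. Then $P_i=x_{i+1}x_{i+2}\Gamma_i$, and (2.7) becomes

$$\bar x_i(l)=x_{i+1}(l)\,\frac{\Gamma_i(l)}{\Gamma_{i+1}(l)},\qquad \bar y_i(l-1)=\kappa\,\frac{x_i(l)\,y_i(l)}{\bar x_i(l)}. \tag{3.5}$$

When $n=1$, the quantities $\alpha_i=\kappa x_iy_i/(x_{i+1}y_{i+1})$ are constant and have product $q^2$. Moreover,

$$\bar u_i=\frac{\kappa x_iy_i}{\bar x_i\bar x_{i+1}}=\frac{\kappa x_iy_i}{x_{i+1}x_{i+2}}\frac{\Gamma_{i-1}}{\Gamma_i}=\alpha_iu_{i+1}\frac{\Gamma_{i-1}}{\Gamma_i}.$$

So (3.5) is a matrix generalization of (1.1).

## 4. Ultradiscretization

For the Field–Ormerod systems we need the limit only at the parameter values $b_i=e^{B_i/\varepsilon}s_i$, where the $B_i$ are real numbers with $3(B_0+B_1+B_2)=Q$. There (3.2) and (3.3) give, for vectors $U_i\in\mathbb R^n$,

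$$\begin{aligned}
\bar U_i&=6B_i+p_ip_{i-1}^{-1}\Lambda_{i-1}+p_i^{-1}(U_{i+1}-\Lambda_i),\\
\Lambda_i&=\max(0,\ \theta_iU_i,\ \delta_iU_i+\gamma_iU_{i+1}).
\end{aligned} \tag{4.1}$$

The maximum and the addition of $6B_i$ are componentwise.

The limit of (3.5) is our ultradiscrete matrix $\mathrm{P_{IV}}$:

$$\begin{aligned}
\bar X_i(l)&=X_{i+1}(l)+\Lambda_i(l)-\Lambda_{i+1}(l),\\
\bar Y_i(l-1)&=\tfrac23Q+X_i(l)+Y_i(l)-\bar X_i(l),
\end{aligned} \tag{4.2}$$

where $U_i=Y_i-X_{i+1}$ and $\Lambda_i=\max(0,U_i,U_i+U_{i+1})$. Both sides of (2.10) are subtraction-free, so solutions of (4.2) satisfy the same identity between max-plus matrices.

Degrees and ultradiscrete limits are related as follows.

**Proposition 3.** *Suppose a subtraction-free function of variables and parameters equals $F/E$, where $F$ and $E$ are polynomials of degree at most $d$ in the variables. Then, at any fixed values of the ultradiscrete parameters, its limit has Lipschitz constant at most $2d$ in the maximum norm.*

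**Proof.** For a nonzero polynomial $F$, with coefficients of either sign, let $F^\flat$ be the maximum of the linear forms given by the exponents of its monomials. Newton polytopes add under multiplication, so $(FE)^\flat=F^\flat+E^\flat$.

Write the function as $F_+/E_+$ with positive coefficients. Its limit is $F_+^\flat-E_+^\flat$, and this equals $F^\flat-E^\flat$ because $FE_+=EF_+$. Each of $F^\flat$ and $E^\flat$ has Lipschitz constant at most $d$ in the variables. $\square$

Suppose now that $Q=0$ and that the ultradiscrete map is affine near each point of an orbit of period $r$. If the Jacobian over one period has an eigenvalue $\mu$, then $2d_{kr}\ge|\mu|^k$ for all $k$. Therefore

$$\mathcal E\ge r^{-1}\log|\mu|. \tag{4.3}$$

Although the orbit is taken at special ultradiscrete parameters, (4.3) bounds the entropy of the generic rational system.

## 5. Integrability

**Theorem 1.** *Consider a Field–Ormerod system of any size $n$, with any of the 48 orderings.*

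*(a) Suppose that all $s_i=1$, or that all $s_i^2=1$ and the ordering is paired. Then the system consists of $n$ uncoupled copies of (1.1), and $\mathcal E=0$.*

*(b) In every other case, $\mathcal E\ge\frac1{10}\log3$ for generic parameters. Moreover, for suitable $B_i$ the ultradiscrete system (4.1) has a periodic orbit with a multiplier of modulus greater than 1.*

**Proof.** Under the hypothesis of (a) we have $p_i=1$, $\Gamma_i=I+u_i+u_iu_{i+1}$ and $\alpha_0\alpha_1\alpha_2=q^2I$. Each diagonal entry of (3.2) is then (1.1), whose degrees grow at most quadratically [14]. We prove (b) in three steps.

*Step 1: three orbits.* Let $Q=0$ and take each $U_i$ to have all its components equal. Whatever the permutations are, (4.1) reduces to the scalar map

$$\bar U_i=6B_i+U_{i+1}+\Lambda_{i-1}-\Lambda_i,\qquad \Lambda_i=\max(0,U_i,U_i+U_{i+1}).$$

Such a point satisfies the limit of (2.3) for a suitable $T$. Number the three arguments of each maximum $0,1,2$. The *type* of a point lists the arguments that attain $\Lambda_0,\Lambda_1,\Lambda_2$. We use the following orbits.

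- **Orbit I** is the fixed point $(2,-1,-7)$, of type $(1,0,0)$, for $6B=(5,4,-9)$.
- **Orbit II** is the fixed point $(1,1,1)$, of type $(2,2,2)$, for $B=0$.
- **Orbit III** is the 5-cycle in table 1, for $B=0$.

| $(U_0,U_1,U_2)$ | $(\Lambda_0,\Lambda_1,\Lambda_2)$ | Type |
|---|---|---|
| $(2,-7,-1)$ | $(2,0,1)$ | $(1,0,2)$ |
| $(-8,1,1)$ | $(0,2,1)$ | $(0,2,1)$ |
| $(2,-1,-7)$ | $(2,0,0)$ | $(1,0,0)$ |
| $(-3,-5,2)$ | $(0,0,2)$ | $(0,0,1)$ |
| $(-3,2,-5)$ | $(0,2,0)$ | $(0,1,0)$ |

**Table 1.** Orbit III. Each row maps to the next, and the last to the first.

Cyclic shifts of the index $i$ give further orbits, so we may shift indices freely.

Every maximum on these orbits is attained exactly once. Hence (4.1) is affine on a neighbourhood of each of their points in $\mathbb R^{3n}$. Its Jacobian is a $3\times3$ matrix whose entries are integer combinations of permutations from $G$.

Let $\mathbf e$ span the representation $\chi$ of Proposition 2. The Jacobian preserves perturbations of the form $(V_0\mathbf e,V_1\mathbf e,V_2\mathbf e)$. On these, each permutation acts by its value under $\chi$, which we denote by the same letter.

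By (2.4), each time step permutes the components of the limit of $C$, an affine function of $U$. An eigenvector with multiplier $|\mu|>1$ is therefore annihilated by the linear part of this function. It is thus tangent to the constraint (2.3), and (4.3) applies to $\mu$.

*Step 2: some $s_i^2\neq1$.* Here $\chi$ has order 3, so $\theta_i=\delta_i=\gamma_i=1$ by (3.4). The numbers $p_i$ are cube roots of unity with product 1, and they are not all 1. Shift indices so that $\omega=p_1\ne1$. At orbit I the Jacobian is

$$\begin{pmatrix}-p_0^{-1}&p_0^{-1}&0\\ p_1p_0^{-1}&0&p_1^{-1}\\ p_2^{-1}&0&0\end{pmatrix}.$$

Its characteristic polynomial is $\mu^3+p_0^{-1}\mu^2-\omega p_0^{-2}\mu-1$. With $\mu=\omega p_0^{-1}\nu$, this becomes

$$(\nu-1)(\nu^2-\omega\nu+1).$$

Let $\nu$ be a root of the quadratic factor with $|\nu|\ge1$. Taking imaginary parts in $\nu+\nu^{-1}=\omega$ gives
$$|\nu|-|\nu|^{-1}\ge\frac{\sqrt3}{2}>\frac56.$$
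Hence $|\mu|=|\nu|>3/2$.

*Step 3: all $s_i^2=1$.* Here $\chi$ has order 2, all $p_i=1$, and the ordering is not paired. The signs $\chi_i=\chi(g_i)$ have product 1, so exactly two of them are $-1$.

By (3.4), each of $\theta_i,\delta_i,\gamma_i$ is a monomial in $\chi_i,\chi_{i+1}$ with exponents independent of $i$. Each of the triples $\theta,\delta,\gamma$ therefore has product 1. It is either *trivial*, meaning $(1,1,1)$, or has exactly two entries $-1$.

The three triples cannot all be trivial. Indeed, $(\chi_i,\chi_{i+1})$ takes both values $(1,-1)$ and $(-1,1)$. By (3.4), triviality would require each letter $f_j$ to be preceded by an odd number of letters with index $j$ and an even number with the other index. Then each $a_j$ precedes $f_j$, and the first $f$ in a term is preceded only by its own $a$. This is a paired ordering, which is excluded.

The linearized map is

$$\bar V_i=V_{i+1}+W_{i-1}-W_i,$$

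where $W_i$ is $0$, $\theta_iV_i$ or $\delta_iV_i+\gamma_iV_{i+1}$, according to the type. It preserves $V_0+V_1+V_2$, and we restrict it to the plane where this sum vanishes. At orbit II it is

$$\bar V_i=\delta_{i-1}V_{i-1}+(\gamma_{i-1}-\delta_i)V_i+(1-\gamma_i)V_{i+1}, \tag{5.1}$$

with trace $\sum\gamma_i-\sum\delta_i-1$ on the plane.

On orbit III, use the coordinates $(V_0,V_2)$, $(V_1,V_2)$ and $(V_0,V_1)$ at the first, second and third points respectively. Put $\Theta=\theta_0+\theta_1+\theta_2$. The last three steps together send $(V_0,V_1,V_2)$ to $(V_0,V_1-\Theta V_0,V_2+\Theta V_0)$. The Jacobian over the period is therefore

$$J=\begin{pmatrix}1&0\\ \Theta-1&-1\end{pmatrix}
\begin{pmatrix}1&\theta_2\\-\delta_1&1-\gamma_1\end{pmatrix}
\begin{pmatrix}\theta_0&1\\1-\gamma_2&-\delta_2\end{pmatrix}, \tag{5.2}$$

and
$$\det J=(1-\gamma_1+\theta_2\delta_1)(1-\gamma_2+\theta_0\delta_2).$$
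Both factors of the determinant are odd. There are three cases.

1. *Exactly one of $\delta,\gamma$ is trivial.* The trace of (5.1) is $3$ or $-5$.

2. *Both are trivial.* Then $\theta$ is not, and we may take $\theta=(-1,1,-1)$. This gives $J=\begin{pmatrix}-1&2\\1&-3\end{pmatrix}$, of trace $-4$.

3. *Neither is trivial.* We may take $\gamma=(-1,1,-1)$. If $\delta=(1,-1,-1)$, then (5.1) reads $\bar V_0=-V_0+3V_1$, $\bar V_1=V_0$, with determinant $-3$. Otherwise $\delta=(-1,e,-e)$ with $e=\pm1$, and we distinguish the following possibilities.
   - If $\theta_0=\delta_2$, then $|\det J|\ge3$.
   - If $\theta_1=\delta_0$, the same holds for orbit III with its indices shifted by one, because $\gamma_0=-1$.
   - If neither equality holds, then $\theta=(e,1,e)$ and $J=\begin{pmatrix}3e&2\\7&5e\end{pmatrix}$, of trace $8e$.

The spectral radius of a $2\times2$ matrix is at least $\frac12|\mathrm{tr}|$ and at least $|\det|^{1/2}$. In every case we have thus found a fixed point with $|\mu|\ge3/2$ or a 5-cycle with $|\mu|\ge\sqrt3$. Now (4.3) gives (b). $\square$

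Step 3 used only $B=Q=0$, and positive numerical constants have ultradiscrete limit $0$. So when all $s_i^2=1$, the bound in (b) holds for *every* admissible positive choice of $b_i$ and $q$, with $t$ generic.

For the new system we use the following result of Kajiwara, Noumi and Yamada [12, Theorem 4.1], given for periodic arrays in [11]. Consider rows $w^{(j)}=(w^{(j)}_0,w^{(j)}_1,w^{(j)}_2)$ of commuting variables, for $j\in\mathbb Z$, with $w^{(j+2n)}=\rho\, w^{(j)}$ for a constant $\rho$. Let $r_j$ apply $R$ to all pairs of rows congruent to $(j,j+1)$ modulo $2n$. Then the $r_j$ and the shift of rows generate an action of $\widetilde W(A^{(1)}_{2n-1})$. This action commutes with a subtraction-free action of $\widetilde W(A_2^{(1)})$ on the columns. The column index of [12] is our $-i$.

**Theorem 2.** *For every $n\ge1$, the irreducible system (3.5) has the following properties.*

*(a) Its limit (4.2) is a piecewise linear bijection of $\mathbb R^{6n}$. It is a bijection of $\mathbb Z^{6n}$ when $2Q/3$ is an integer.*

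*(b) It is an element of the above action of $\widetilde W(A^{(1)}_{2n-1})$. Hence both (3.5) and (4.2) admit $\widetilde W(A_2^{(1)})$ as a group of Bäcklund transformations.*

*(c) There is a constant $c$, independent of $n$, such that $d_k\le ck^2$ for all $k\geq1$. Thus $\mathcal E=0$, and the $k$th iterate of (4.2) has Lipschitz constant at most $2ck^2$.*

**Proof.** (a) The map is the subtraction-free involution $R$, followed by a permutation and a rescaling of the variables. Its inverse is therefore subtraction-free too, and the two limits are mutually inverse.

(b) Put $w^{(2l)}=\kappa^lx(l)$ and $w^{(2l+1)}=\kappa^ly(l)$ for $l\in\mathbb Z$, so that $\rho=\kappa^n$. The map $R$ is homogeneous of degree 1. Hence (2.7) consists of applying $r_0r_2\cdots r_{2n-2}$ and then renaming row $j+1$ as row $j$.

(c) We use the classical Casoratian formula for the factors of a difference operator. By symmetry, it suffices to consider rows 0 and 1 after $k$ steps. By (b), they arise from the $N=2k+2$ initial rows $w^{(0)},\dots,w^{(N-1)}$ by repeatedly applying $R$ to neighbouring rows. We first treat these $3N$ entries as independent.

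To a row $w$, extended with period 3, attach the operator on bi-infinite sequences
$$(\mathsf A_w\psi)_i=w_i\psi_i+\psi_{i-1}.$$
On sequences with $\psi_{i-3}=z\psi_i$, it acts by the matrix $A(w;z)$, whose determinant is $w_0w_1w_2+z$. Put

$$\Pi(z)=A(w^{(0)};z)\cdots A(w^{(N-1)};z).$$

The determinant of $\Pi$ has the $N$ simple zeros $z_j=-w_0^{(j)}w_1^{(j)}w_2^{(j)}$. The kernel of $\Pi(z_j)$ is therefore a line, spanned by a nonzero column of the adjugate matrix. Extend this column to a sequence $\psi^j$ with $\psi^j_{i-3}=z_j\psi^j_i$. For $-N\le i\le2$, the entry $\psi_i^j$ is a polynomial of degree $O(N)$.

By (2.5), applications of $R$ leave $\Pi$ unchanged and permute the zeros $z_j$ among its factors. The product of the last $r$ new operators has the form

$$\psi\longmapsto \big(\beta_i^{(r)}\psi_i+\dots+\psi_{i-r}\big)_i,$$

where $\beta_i^{(r)}$ is the product of the $i$th entries of the last $r$ new rows. The corresponding matrix is singular at $r$ of the $z_j$. At each of these its kernel lies in that of $\Pi(z_j)$, so the operator annihilates the corresponding $r$ sequences $\psi^j$.

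These sequences are linearly independent, since their multipliers $z_j$ are distinct. Their Casoratian
$$\Delta_i=\det(\psi^j_{i-a})_{j,\;0\le a<r}$$
is thus nonzero, and Cramer's rule gives $\beta_i^{(r)}=\pm\Delta_{i-1}/\Delta_i$. For $i=0,1,2$, this has degree $O(N^2)$. Every entry of a new row is a quotient $\beta_i^{(r)}/\beta_i^{(r-1)}$, with $\beta_i^{(0)}=1$, and so also has degree $O(N^2)$.

Finally, impose $w^{(j+2n)}=\kappa^nw^{(j)}$. Each new entry is subtraction-free, so its reduced denominator divides a polynomial with positive coefficients. That denominator does not vanish under the substitution, and the degree cannot increase. This proves $d_k\le ck^2$. The Lipschitz bound follows from Proposition 3. $\square$

## 6. Phenomenology

The instability in Theorem 1 can be seen in closed form, including when $Q\ne0$. The rank 2 system displayed in [6] has the ordering (2.2), with $s_0=s_1=(1\,2)$ and $s_2=1$. Here $\theta$ and $\gamma$ are trivial and $\delta=(-1,1,-1)$. Equation (5.1) becomes

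$$\bar V_0=3V_0+V_1,\qquad \bar V_1=-V_0.$$

Take $B_i=Q/9$ and a large number $S$, and let $\varphi_0=0,\ \varphi_1=1,\dots$ be the Fibonacci numbers. Then

$$U_i(k)=\big(S+\tfrac23Qk\big)(1,1)+V_i(k)\,(1,-1),\qquad V(k)=(\varphi_{2k+2},\,-\varphi_{2k},\,-\varphi_{2k+1})$$

solves (4.1) for as long as all components are positive. A perturbation of size 1 thus reaches a size comparable with $S$ in $O(\log S)$ steps. By Theorem 2(c), the same growth in (4.2) takes at least a constant multiple of $\sqrt S$ steps, whatever the initial values.

For this rank 2 system, (4.3) gives the stronger bound $\mathcal E\ge\log\frac{3+\sqrt5}{2}$. For the rank 3 system displayed in [6], Step 2 gives $\mathcal E>\log\frac32$ for generic parameters.

## 7. Conclusions and discussion

For generic parameters, a Field–Ormerod system has zero entropy exactly when it splits into scalar equations. The system (2.7) gives a coupled alternative. It is defined over associative algebras, is determined by its Lax pair, and has the integrable irreducible limit (4.2) in every rank.

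The price is a larger set of variables. In (3.5), the ratios $x_iy_i/(x_{i+1}y_{i+1})$ are constants for $n=1$, but for $n>1$ they evolve.

Two questions are left open. When some $s_i^2\neq1$, Theorem 1 does not exclude exceptional numerical parameter values with zero entropy. It also does not exclude special solutions of the non-integrable systems, so the hypergeometric description proposed in [6] is neither proved nor refuted here.

## Appendix A. The structure of the group $G$

The relations in the first paragraph of the following proof also appear in the appendix of [6].

**Proposition 4.** *The subgroup $H=\langle g_0^2,g_1^2,g_2^2\rangle$ is a finite 3-group, the subgroup $V=\langle g_0^9,g_1^9,g_2^9\rangle$ has order dividing 4, and $G=H\times V$.*

**Proof.** Put $c_i=g_i^2$ and $v_i=g_i^9$. From (3.1) we get $c_0^3=c_1c_2c_0=c_1^3$, and cyclically. Thus $\zeta=g_i^6$ is independent of $i$ and is central. Also $c_1c_2=c_0^2=\zeta c_2c_1$, and conjugating $c_2$ by the central element $c_1^3$ gives $\zeta^3=1$. Hence $v_i=\zeta g_i^3$ satisfies $v_i^2=1$ and $v_0v_1v_2=1$. So the $v_i$ commute, as do the $g_i^3$.

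It follows that $|V|$ divides 4. The quotient $H/\langle\zeta\rangle$ is abelian, has exponent dividing 3, and is generated by any two of the $c_i$. So $|H|$ divides 27. Since $g_i=v_ic_i^5$, it remains to show that $H$ and $V$ commute.

Write $v^h=h^{-1}vh$. For $i\ne j$, every $h\in H$ has the form $c_j^ac_i^b\zeta^e$. Then $v_j^h=v_j^{c_i^b}$, which commutes with $v_i^{c_i^b}=v_i$. The element $v_i^h=v_{i+1}^hv_{i+2}^h$ therefore commutes with $v_i$ too. So the $H$-conjugates of the $v_i$ generate an elementary abelian 2-group, on which the abelian group $H/\langle\zeta\rangle$ acts.

In additive notation, $v_0+v_1+v_2=0$ gives
$$(c_1-1)v_0=(c_1-1)v_2.$$
This element is fixed by $c_0$ and by $c_2$, and hence by $c_1$. Therefore $(c_1^2-1)v_0=(c_1-1)^2v_0=0$. Since $c_1^3$ acts trivially, $c_1$ fixes $v_0$. So does $c_0$, and hence all of $H$. The same argument applies to $v_1$ and $v_2$. $\square$

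**Proof of Proposition 2.** (a) Choose an orbit $G/G_0$ on which $H$ acts nontrivially. Since $H$ is normal, $G_0\cap H\ne H$. Since $|H|$ and $|V|$ are coprime, $G_0=(G_0\cap H)\times(G_0\cap V)$.

The proper subgroup $G_0\cap H$ of the 3-group $H$ lies in a normal subgroup $H_1$ of index 3. A character of order 3 with kernel $H_1\times V$ is then trivial on $G_0$. It therefore occurs in the permutation representation on $G/G_0$.

(b) Here $s_i^2=1$ and $s_0s_1s_2=1$, so the $s_i$ commute and can be diagonalized simultaneously. Since they are not all the identity, some common eigenvector has a character of order 2. $\square$
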